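\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\bar{\mathbf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\title{Sharp relative error of importance sampling for slow-fast diffusions, uniformly in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential path functionals of a slow-fast diffusion can be estimated by importance sampling, with a control force computed from the averaged dynamics. For time-scale ratio $\eps$ and fixed inverse temperature $\beta$, Hartmann, Sch\"utte, Weber and Zhang bounded the relative error of this estimator by $C(\beta)\eps^{1/8}$. We prove, under weaker hypotheses, that its square is at most $e^{C\eps\beta}-1$ for all $\eps\le1\le\beta$, with $C$ independent of both parameters. For small $\eps\beta$ we identify the leading constant, and show that no control acting only on the slow variables has a smaller one. For a class of systems that contains their numerical example, a matching lower bound holds in the whole parameter range.
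\end{abstract}

\section{Introduction}

Expectations of path functionals of a diffusion are commonly computed by Monte Carlo simulation. When rare trajectories dominate the expectation, plain simulation needs a sample size that grows exponentially with the inverse temperature. Importance sampling counters this by simulating under another measure and reweighting. For diffusions, the change of measure amounts to a control force, and for exponential functionals there is a control with zero variance. It comes from a Hamilton--Jacobi--Bellman (HJB) equation on the full state space, which can rarely be solved.

If the system has slow and fast variables, one can solve the HJB equation of the averaged dynamics instead, and apply the resulting control $\hat u^0$ to the full system. The relative error $\RE_{\hat u^0}$ then depends on the ratio $\eps$ of the time scales and on the inverse temperature $\beta$. In this paper we determine its size as a function of both.

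\textbf{Relevant work and contribution of this paper.}
Hartmann, Sch\"utte, Weber and Zhang \cite{HSWZ} proved that $\RE_{\hat u^0}\le C(\beta)\eps^{1/8}$ for small $\eps$. They assume Lipschitz coefficients, elliptic fast noise, and a running cost and slow noise that do not depend on the fast variable. They leave open the joint dependence on $\eps$ and $\beta$, and the case of non-Lipschitz coefficients. We know of no later improvement of their bound. The underlying model reduction for control problems is studied in \cite{ZLPH,KNH}. Hartmann and Richter \cite{HR} bound the relative error of a general control in terms of its distance from the optimal one.

At fixed temperature, averaging is known to have weak order $1$ and fluctuations of order $\sqrt\eps$ \cite{KY,RX,Bre}. This suggests the exponent $1/2$, but does not control exponential functionals as $\beta\to\infty$. In that limit, the subsolution method of Dupuis and Wang \cite{DW} gives logarithmic efficiency of multiscale schemes built from subsolutions with bounded second derivatives \cite{DSW,Sp1}. For a single time scale, finer results are available where the zero-temperature value function is regular \cite{VW,Sp2}.

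Our main result, Theorem~\ref{thm1}, is the bound
\[
\RE_{\hat u^0}^2\le e^{C\eps\beta}-1\qquad\text{for all }0<\eps\le1,\ \beta\ge1 .
\]
It needs no ellipticity and no regularity of the zero-temperature value function. The cost may depend on the fast variable, and the slow drift may be that of a polynomial double well. The slow noise may also depend on the fast variable; in that case we require four derivatives of the data instead of two. Theorem~\ref{thm2} shows that $\RE_{\hat u^0}^2=\eps\beta(\Sigma_\beta+o(1))$ as $\eps\beta\to0$, with an explicit $\Sigma_\beta$, and that no control of the slow variables has a smaller leading constant. Theorem~\ref{thm3} gives the lower bound $e^{c\eps\beta}-1$ in the whole range for a class of examples.

The proof combines two known devices: correctors from a Poisson equation \cite{PSV}, and Lyapunov inequalities for importance sampling \cite{DW,BGL}. The new ingredient is a single test function that is valid for all $\eps$ and $\beta$.

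\textbf{Organization of the article.}
Section~\ref{sec2} recalls the method. Section~\ref{sec3} contains the assumptions and main results, and Section~\ref{sec4} the examples and their lower bound. The main results are proved in Section~\ref{sec5}. Estimates for the fast subsystem are collected in Appendix~\ref{app}.

\section{Importance sampling of diffusions}\label{sec2}

Let $dz_s=b(z_s)\,ds+\beta^{-1/2}\sigma(z_s)\,dw_s$, with generator $\cL$ and a fixed initial point $z_0$, on the canonical space of the Wiener process $w$. For bounded $h$ we want to compute
\[
I=\E\,e^{-\beta S},\qquad S=\int_0^Th(z_s)\,ds .
\]

\subsection{Change of measure}

A \emph{control} is a progressively measurable process $u$ for which
\[
Z^u=\exp\Big(-\beta^{1/2}\int_0^Tu_s\cdot dw_s-\frac\beta2\int_0^T|u_s|^2ds\Big)
\]
has mean one. Under $d\bP^u=Z^ud\bP$, the process $\bar w=w+\beta^{1/2}\int u\,ds$ is a Wiener process, and $z$ has the additional drift $-\sigma u$. The variable $e^{-\beta S}/Z^u$ is an unbiased estimator of $I$ under $\bP^u$. Its standard deviation divided by $I$ is the \emph{relative error} $\RE_u$. With the zero-variance measure $d\bP^*=I^{-1}e^{-\beta S}d\bP$, we have
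\begin{equation}\label{re}
\RE_u^2=\E^u\Big(\frac{d\bP^*}{d\bP^u}-1\Big)^2=I^{-2}\,\E\big[e^{-2\beta S}/Z^u\big]-1 .
\end{equation}

\subsection{Controls from approximate solutions}

The following standard computation expresses the estimator through the residual in the Feynman--Kac equation.

\begin{lemma}\label{lem-res}
Let $\phi\in C^{1,2}$ be positive with $\phi(T,\cdot)=1$, and let $u=-\beta^{-1}\sigma^T\nabla\log\phi$ be bounded. Put
\[
F=\phi^{-1}(\partial_t+\cL-\beta h)\phi,\qquad A_t=\int_0^tF(s,z_s)\,ds .
\]
Then $e^{-\beta S}/Z^u=\phi(0,z_0)e^{A_T}$. The space-time generator $\cG$ of $z$ under $\bP^u$ satisfies
\begin{equation}\label{doob}
(\cG+F)(v/\phi)=\phi^{-1}(\partial_t+\cL-\beta h)v,\qquad v\in C^{1,2}.
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, $d\log\phi(s,z_s)=(F+\beta h-\frac\beta2|u|^2)\,ds-\beta^{1/2}u\cdot dw$. Integration gives the first claim. The second is the product rule, since $\cG=\partial_t+\cL+\beta^{-1}\sigma\sigma^T\nabla\log\phi\cdot\nabla$.
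\end{proof}

\section{Importance sampling of multiscale diffusions}\label{sec3}

Let $z=(x,y)\in\R^k\times\R^l$ solve
\begin{equation}\label{sys}
\begin{aligned}
dx_s&=f(z_s)\,ds+\beta^{-1/2}\alpha_1(z_s)\,dw^1_s,\\
dy_s&=\eps^{-1}g(z_s)\,ds+(\eps\beta)^{-1/2}\alpha_2(z_s)\,dw^2_s,
\end{aligned}
\end{equation}
where $w^1,w^2$ are independent. With $a_i=\alpha_i\alpha_i^T$, the generator is $\cL=\eps^{-1}\cL_0+\cL_1$, where
\[
\cL_0=g\cdot\nabla_y+\frac1{2\beta}a_2:\nabla_y^2,\qquad \cL_1=f\cdot\nabla_x+\frac1{2\beta}a_1:\nabla_x^2 .
\]
The fast subsystem with frozen $x$ is
\begin{equation}\label{frozen}
dY_t=g(x,Y_t)\,dt+\beta^{-1/2}\alpha_2(x,Y_t)\,dw_t^2,\qquad Y_0=y .
\end{equation}
We write $P_tB(x,y)=\E B(x,Y_t^{x,y})$. Under the assumptions below, \eqref{frozen} has a unique invariant law $\rho_x$, and we put $\wt B(x)=\int B(x,y)\,\rho_x(dy)$. The averaged process $\wt x$ has generator $\wt\cL=\wt f\cdot\nabla+\frac1{2\beta}\wt a_1:\nabla^2$. Define
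\[
\phi_0(t,x)=\E\Big[\exp\Big(-\beta\int_t^T\wt h(\wt x_s)\,ds\Big)\,\Big|\,\wt x_t=x\Big],\qquad U_0=-\beta^{-1}\log\phi_0 .
\]
The control analysed in \cite{HSWZ} is
\[
\hat u^0_s=\big(\alpha_1^T(z_s)\nabla U_0(s,x_s),\,0\big).
\]
We call a control \emph{slow} if its second component vanishes. A slow control may depend on the entire past of both variables.

\subsection{Main results}

Put $\jb x=(1+|x|^2)^{1/2}$. Let $m=2$ if $\alpha_1$ does not depend on $y$, and $m=4$ otherwise.

\begin{assumption}\label{A1}
We have $f(x,y)=f_0(x)+f_1(x,y)$. The functions $f_1,g,h,\alpha_1,\alpha_2$ are $C^m$ with bounded derivatives of orders $1,\dots,m$, and $h,\alpha_1,\alpha_2$ are bounded. The field $f_0$ is smooth, and for some $n\ge0$ and $c>0$,
\[
\xi\cdot\nabla f_0(x)\xi\le(C-c\jb x^n)|\xi|^2,\qquad |\nabla^jf_0(x)|\le C_j\jb x^n\quad(j\ge1).
\]
\end{assumption}

\begin{assumption}\label{A2}
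There is $\lambda>0$ such that, for all $x,y,y'$ and with the Frobenius norm,
\[
(g(x,y)-g(x,y'))\cdot(y-y')+m\|\alpha_2(x,y)-\alpha_2(x,y')\|^2\le-\lambda|y-y'|^2 .
\]
\end{assumption}

\begin{remark}
Suppose that the assumptions of \cite{HSWZ} hold at an inverse temperature $\beta_0$. Replace $(\beta,\alpha_i,h)$ by $(\beta/\beta_0,\alpha_i/\sqrt{\beta_0},\beta_0h)$, which changes neither the dynamics nor the estimator. Then Assumptions~\ref{A1}--\ref{A2} hold with $m=2$ and $f_0=0$, so our results cover that setting for all $\beta\ge\beta_0$. The double-well drift $f_0=-\nabla(|x|^2-1)^2$ is admissible with $n=2$.
\end{remark}

From now on, $C$ and $c$ denote positive constants that depend only on $T$, the dimensions, the constants in the assumptions, and an upper bound for $|z_0|$. They never depend on $\eps$ or $\beta$.

\begin{theorem}\label{thm1}
Under Assumptions~\ref{A1}--\ref{A2}, for all $0<\eps\le1$ and $\beta\ge1$,
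\[
\RE_{\hat u^0}^2\le e^{C\eps\beta}-1 .
\]
In particular, $\RE_{\hat u^0}\le C\sqrt{\eps\beta}$ whenever $\eps\beta\le1$.
\end{theorem}

To describe the leading constant, we introduce the vectors
\begin{equation}\label{BD}
B=(-h,\ f_1,\ \tfrac12a_1),\qquad Dv=(v,\ \beta^{-1}\nabla v,\ \beta^{-2}\nabla^2v),\qquad \psi=D\phi_0/\phi_0 ,
\end{equation}
where the third block is omitted if $m=2$. For the scalar entries $B_i$ of $B$, let
\[
\Theta_i=\int_0^\infty\nabla_yP_tB_i\,dt,\qquad\Gamma_{ij}=\Theta_i\cdot a_2\Theta_j .
\]
Let $\hat x$ be the optimally controlled averaged process. It starts at $x_0$ and has generator $\wt\cL-\wt a_1\nabla U_0\cdot\nabla$. Put
\[
\Sigma_\beta=\E\int_0^T\big(\psi\cdot\wt\Gamma\psi\big)(s,\hat x_s)\,ds .
\]
This number does not depend on $\eps$, and we shall see that $0\le\Sigma_\beta\le C$.

\begin{theorem}\label{thm2}
Let Assumptions~\ref{A1}--\ref{A2} hold, let $\beta\ge1$ and $\eps\beta\le1$. Then
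\[
\Big|\frac{\RE_{\hat u^0}^2}{\eps\beta}-\Sigma_\beta\Big|\le C(\eps\beta)^{1/5},
\qquad
\inf_{u\ \mathrm{slow}}\frac{\RE_u^2}{\eps\beta}\ge\Sigma_\beta-C(\eps\beta)^{1/5}.
\]
\end{theorem}

\subsection{Formal explanation of the scaling}

The following heuristic is not used in the proofs. Let $G=B-\wt B$. For functions $v(t,x)$,
\begin{equation}\label{split}
(\partial_t+\cL-\beta h)v=(\partial_t+\wt\cL-\beta\wt h)v+\beta\,G\cdot Dv .
\end{equation}
This identity is exact, and shows that the residual of $\phi_0$ is $F=\beta G\cdot\psi$. The centred function $G$ fluctuates with size $\beta^{-1/2}$ and decorrelates in time $\eps$. One therefore expects $A_T$ to be nearly Gaussian, with variance of order $\beta^2\cdot\beta^{-1}\cdot\eps=\eps\beta$. For Gaussian $A_T$ we would have $1+\RE^2=e^{\operatorname{Var}A_T}$.

The difficulty is that $\psi$ does not vary slowly at low temperature. Where several optimal paths compete, $\nabla^2U_0$, and hence $\nabla\psi$, can be of order $\beta$.

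\section{Examples and a matching lower bound}\label{sec4}

The numerical example in \cite{HSWZ} has $k=l=1$, $\alpha_1=\alpha_2=1$,
\[
f=-V_1'(x)-x+y,\qquad g=x-y,
\]
a bistable potential $V_1$, and a cost $h(x)$ with $h'(x_0)\ne0$. Here $\Theta=(0,1)$, so $\Sigma_\beta=\E\int_0^T|\partial_xU_0(s,\hat x_s)|^2ds$ is twice the control cost of the averaged problem. In the nine experiments of \cite[Table~1]{HSWZ}, $\eps\beta$ ranges from $0.001$ to $0.8$, while $\RE^2/(\eps\beta)$ stays between $1.2$ and $6.4$. The example belongs to the following class.

\begin{theorem}\label{thm3}
Let Assumptions~\ref{A1}--\ref{A2} hold with $f_0=0$. Suppose that $\alpha_1,\alpha_2$ are constant, $a_2$ is invertible, $f=b(x)+Qy$ with $QQ^T$ invertible, and $h=h(x)$ with $\nabla h(x_0)\ne0$. Then there is $c_*>0$ such that
\[
\RE_u^2\ge e^{c_*\eps\beta}-1
\]
for all $0<\eps\le1$, all $\beta\ge1$ and all slow controls $u$.
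\end{theorem}

For these systems, $\log(1+\RE_{\hat u^0}^2)$ is thus comparable to $\eps\beta$ in the whole range. The relative error tends to zero exactly when $\eps\beta\to0$, and stays bounded exactly when $\eps\beta$ does.

\begin{proof}
Along each path, solve the adjoint equations
\begin{equation}\label{adj}
-\dot p=\nabla b^Tp+\nabla_xg^Tq+\nabla h,\qquad-\eps\dot q=Q^Tp+\nabla_yg^Tq,\qquad p_T=0,\ q_T=0 .
\end{equation}
Assumption~\ref{A2} gives $|q_t|\le C\sup_{s\ge t}|p_s|$, so $|p|+|q|\le C$ by Gronwall's inequality. Pairing $(p,\eps q)$ with the linearization of \eqref{sys} shows that the Malliavin derivative of $S$ is
\[
\mathsf D_tS=\big(\beta^{-1/2}\alpha_1^Tp_t,\ (\eps/\beta)^{1/2}\alpha_2^Tq_t\big).
\]
Let $\hat p_t,\hat q_t$ be the conditional expectations of $p_t,q_t$ given $\mathcal F_t$ under $\bP^*$. We apply the Clark--Ocone formula $X=\E X+\int_0^T\E[\mathsf D_tX|\mathcal F_t]\cdot dw_t$, valid for $X\in\mathbb D^{1,2}$ \cite{Nua}, to $X=e^{-\beta S}$. By Girsanov's theorem, under $\bP^*$ the processes $w^1$ and $w^2$ have the drifts $-\beta^{1/2}\alpha_1^T\hat p$ and $\kappa:=-(\eps\beta)^{1/2}\alpha_2^T\hat q$.

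Put $\Xi=\int_0^T\kappa\cdot dw^2-\frac12\int_0^T|\kappa|^2dt$. If $u$ is slow, then $w^2$ is a Wiener process under $\bP^u$, so $\E^ue^\Xi=1$. By \eqref{re}, Jensen's inequality and the entropy inequality,
\[
\log(1+\RE_u^2)\ge\E^*\log\frac{d\bP^*}{d\bP^u}\ge\E^*\Xi\ge c\,\eps\beta\,\mathcal N^2,\qquad\mathcal N^2:=\E^*\int_0^T|\hat q_t|^2dt .
\]
It remains to bound $\mathcal N$ from below.

Under $\bP^*$, the system \eqref{sys} acquires the bounded drift $(-a_1\hat p,-a_2\hat q)$. The Lyapunov argument of Section~\ref{sec-stab} is unaffected by such a drift and gives $\E^*|z_t|^2\le C$. Hence $\E^*|x_t-x_0|\le C\sqrt t$.

Let $\vartheta\in C_c^\infty((0,T);\R^k)$ be deterministic. Pair the second equation in \eqref{adj} with $Q^T(QQ^T)^{-1}\vartheta$ and integrate by parts. The coefficients of $q$ are adapted, so $q$ can be replaced by $\hat q$ in expectation. This gives
\[
\Big|\E^*\int_0^T\vartheta\cdot p\,dt\Big|\le C\|\vartheta\|_{H^1}\mathcal N .
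\]
Next pair the first equation with $\vartheta$, and replace $x_t$ by $x_0$ in $\nabla b$ and $\nabla h$. Applying the last bound to $\dot\vartheta-\nabla b(x_0)\vartheta$, we obtain
\[
\Big|\int_0^T\vartheta\cdot\nabla h(x_0)\,dt\Big|\le C\|\vartheta\|_{H^2}\mathcal N+C\int_0^T|\vartheta|\sqrt t\,dt .
\]
Take $\vartheta=\vartheta_0\nabla h(x_0)$, where $\vartheta_0\ge0$ has integral one and support in $(0,t_0)$. For a small fixed $t_0$, the last term is at most half the left side. So $\mathcal N$ is bounded below independently of $\eps$ and $\beta$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\textbf{Idea of the proof.}
By Lemma~\ref{lem-res}, we need exponential moments of $A_t$. We first show that $\psi$ is bounded and that its drift is controlled, although its gradient is large. We then add a corrector that is \emph{linear} in $\psi$ to a Lyapunov function of the fast variable. Linearity prevents the large quadratic variation of $\psi$ from entering the estimate.

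We use two standard facts about stochastic differential equations.
\begin{itemize}
\item Suppose that the coefficients are $C^j$ with bounded derivatives, apart from a drift $f_0$ as in Assumption~\ref{A1}. Then the solution is $j$ times differentiable in the initial point in every $L^p$, and the derivatives solve the formally differentiated equations. For smooth data with bounded derivatives, Feynman--Kac expectations are smooth and solve the backward equation. The noise may be Hilbert-space valued. See \cite{Kry} and \cite[Ch.~1]{Cer}.
\item A nonnegative definite matrix function with bounded second derivatives has a Lipschitz square root, with constant depending only on that bound and the dimension \cite[Thm.~5.2.3]{SV}. By Appendix~\ref{app}, the averaged process is therefore well defined.
\end{itemize}

Let $y_*(x)$ be the zero of $g(x,\cdot)$, let $c_0$ be the rate in Lemma~\ref{lemA1}, and put
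\[
\zeta=y-y_*(x),\qquad\omega=\jb x^{n+1}+\jb y,\qquad\tau=c_0^{-1}\log(1/\eps),
\]
\[
\eta=\min(1,\sqrt{\eps\beta}),\qquad\nu=1+\eps\beta .
\]
Note that $|f|+|\zeta|\le C\omega$.

\textbf{Smoothing.}
We prove the theorems for smoothed data, with constants independent of the smoothing. First, we convolve $f_1,g,h,\alpha_1,\alpha_2$ with a mollifier. This preserves both assumptions, the second by Jensen's inequality, and makes the derivatives of all positive orders bounded. Second, in the averaged equation and in $G$, we replace $\wt B(x)$ by $P_{t_*}B(x,y_*(x))$, where $\tau\le t_*<\infty$. The averaged coefficients and $\phi_0$ are then smooth, and \eqref{split} remains valid.

To remove the smoothing, fix $\eps,\beta$, let $t_*\to\infty$, and shrink the mollifier. The coefficients of the original and averaged equations converge uniformly, so the solutions converge in probability and $\phi_0$ converges pointwise. By Proposition~\ref{prop1}, its derivatives of order less than $m$ converge locally uniformly. By Lemma~\ref{lemA1}, so do the functions $\Theta_i$. Since $S$, $\psi$ and $\Gamma$ are uniformly bounded, $\Sigma_\beta$ converges. By \eqref{re}, so do $\RE_{\hat u^0}$ and $\RE_u$ for each fixed $u$. All asserted inequalities pass to the limit.

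We apply Lemma~\ref{lem-res} with $\phi=\phi_0$. Thus
\[
F=\beta G\cdot\psi,\qquad\cG=\partial_t+\eps^{-1}\cL_0+\bar\cL_1,\qquad\bar\cL_1=\cL_1-a_1\nabla U_0\cdot\nabla_x .
\]
We write $\bE$ and $\|\cdot\|_p$ for expectations and norms under $\bP^{\hat u^0}$. The main technical results are the following.

\begin{proposition}\label{prop1}
Let $0<s\le T$. Let $v_s$ be smooth with bounded derivatives, and suppose that $|\nabla^jv_s|\le\beta^j\phi_0(s,\cdot)$ for $0\le j\le m$. Then
\[
v(t,x)=\E\Big[\exp\Big(-\beta\int_t^s\wt h(\wt x_r)\,dr\Big)v_s(\wt x_s)\,\Big|\,\wt x_t=x\Big]
\]
satisfies $|\nabla^jv|\le C\beta^j\phi_0$ on $[0,s]\times\R^k$ for $0\le j\le m$. In particular this holds for $v=\phi_0$, so that $\psi$ and $\hat u^0$ are bounded by $C$.
\end{proposition}

\begin{proposition}\label{prop2}
For $s\le T$, $p\ge1$ and $a>0$,
\[
\|\omega(z_s)\|_p\le C_p,\qquad\|\zeta_s\|_4^2\le C\big(e^{-cs/\eps}+\beta^{-1}+\eps^2\big),\qquad\bE\,e^{a\int_0^T\omega(z_s)ds}\le e^{C(a+a^2/\beta)} .
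\]
\end{proposition}

\begin{proposition}\label{prop3}
For all $t\le T$, we have $\bE\exp(4|A_t|/\eta)\le e^{C\nu}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $A=A_T$. By Lemma~\ref{lem-res}, $1+\RE_{\hat u^0}^2=\bE e^{2A}/(\bE e^A)^2$.

If $\eps\beta\ge1$, then $\eta=1$ and $\nu\le2\eps\beta$. By Jensen's inequality and Proposition~\ref{prop3}, the quotient is at most $\bE e^{2A}\,\bE e^{-2A}\le e^{C\eps\beta}$.

If $\eps\beta\le1$, convexity gives $|e^{A_t}-1|\le\eta(e^{|A_t|/\eta}-1)$. Hence
\begin{equation}\label{small}
\|e^{A_t}-1\|_4\le C\eta\qquad(t\le T).
\end{equation}
Also $\bE e^A\ge e^{-\bE|A|}\ge c$. Therefore $\RE_{\hat u^0}^2\le C\eta^2=C\eps\beta\le e^{C\eps\beta}-1$.
\end{proof}

\subsection{Estimates for the averaged equation}

\begin{proof}[Proof of Proposition~\ref{prop1}]
We first choose a smooth square root of $\wt a_1$. Realize \eqref{frozen} on an auxiliary probability space $\Omega'$, and define
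\[
\wt\sigma(x)\xi=\E'\big[\alpha_1(x,Y_{t_*}^{x,y_*(x)})\,\xi\big]
\]
for square integrable random vectors $\xi$ on $\Omega'$. Then $\wt\sigma\wt\sigma^*=\wt a_1$. By Lemma~\ref{lemA1} and H\"older's inequality, the derivatives of $\wt\sigma$ up to order $m$ are bounded by $C$ in Hilbert--Schmidt norm. We may thus take $d\wt x=\wt f\,dr+\beta^{-1/2}\wt\sigma\,dW$, with a cylindrical Wiener process $W$.

Let $J_j$ be the $j$-th derivative of $\wt x_r$ in the initial point. It solves
\[
dJ_j=(\nabla\wt f\,J_j+R_j)\,dr+\beta^{-1/2}(\nabla\wt\sigma\,J_j+R_j')\,dW .
\]
The chain rule and Young's inequality give $\jb{\wt x}^{-n}|R_j|+\|R_j'\|\le C\sum_{i<j}|J_i|^{j/i}$. By Assumption~\ref{A1} and Young's inequality again, the drift of $|J_j|^{2m/j}$ is at most
\[
(C-c\jb{\wt x}^n)|J_j|^{2m/j}+C\jb{\wt x}^n\sum_{i<j}|J_i|^{2m/i}.
\]
Let $N=\sum_{j=1}^m\kappa_j|J_j|^{2m/j}$. Take $\kappa_m=1$, and then $\kappa_{m-1},\dots,\kappa_1$ successively so large that the terms containing $\jb{\wt x}^n$ have a nonpositive sum. Then $N$ has drift at most $CN$, and its quadratic variation grows at rate at most $C\beta^{-1}N^2$. So $(1+N)^\beta$ has drift at most $C\beta(1+N)^\beta$, and
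\begin{equation}\label{Lbeta}
\big(\E(1+N_r)^\beta\big)^{1/\beta}\le C .
\end{equation}

Now differentiate $v$ under the expectation $j$ times. Each resulting term contains at most $j$ powers of $\beta$, counting those from $v_s$, and a product of the $J_i$ of total order $j$. Hence
\[
|\nabla^jv(t,x)|\le C\beta^j\phi_0(t,x)\,\E[\varrho\,\Pi],\qquad\Pi=1+N_s+\int_t^sN_r\,dr,
\]
where
\[
\varrho=\exp\Big(-\beta\int_t^s\wt h(\wt x_r)\,dr\Big)\frac{\phi_0(s,\wt x_s)}{\phi_0(t,x)} .
\]
By the Markov property, $\varrho$ is a probability density, and $\varrho\le e^{2\beta T\|h\|_\infty}$. Jensen's inequality and \eqref{Lbeta} give
\[
\E[\varrho\Pi]\le\big(\E[\varrho\Pi^\beta]\big)^{1/\beta}\le e^{2T\|h\|_\infty}\big(\E\Pi^\beta\big)^{1/\beta}\le C.\qedhere
\]
\end{proof}

Let $\Psi$ be the corrector of $B$ from Lemma~\ref{lemA2}, and put
\[
\cR=\eps\beta\big(\omega(1+|\zeta|)+\beta|\zeta|^2\big)+\eps\tau .
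\]

\begin{lemma}\label{lem-cor}
For $v$ as in Proposition~\ref{prop1}, let $\psi^v=Dv/\phi_0$. Then
\begin{equation}\label{psib}
|\psi^v|\le C,\qquad|\nabla\psi^v|\le C\beta,\qquad|\cG\psi^v|\le C(\omega+\beta|\zeta|+\beta^{1/2}).
\end{equation}
Moreover,
\begin{equation}\label{cor}
\cG(\eps\beta\,\Psi\cdot\psi^v)=-\beta G\cdot\psi^v+R^v,\qquad|R^v|\le C\cR .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from Proposition~\ref{prop1}. Let $v'=\beta^{-j}\partial^jv$ be an entry of $Dv$, so $j\le m/2$. Differentiating the equation $(\partial_t+\wt\cL-\beta\wt h)v=0$ gives
\[
|(\partial_t+\wt\cL-\beta\wt h)v'|\le C\beta^{-j}\sum_{i=1}^j\Big(\jb x^n|\nabla^{j-i+1}v|+\beta^{-1}|\nabla^{j-i+2}v|+\beta|\nabla^{j-i}v|\Big)\le C\omega\phi_0 .
\]
Also $|Dv'|\le C\phi_0$, because $Dv'$ involves at most $m$ derivatives of $v$. By \eqref{doob} and \eqref{split}, we get $|\cG(v'/\phi_0)|\le C(\omega+\beta|G|)$. Since $|G|\le C(|\zeta|+\beta^{-1/2})$, this proves \eqref{psib}.

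By the product rule, the left side of \eqref{cor} equals
\[
\beta\,\cL_0\Psi\cdot\psi^v+\eps\beta\Big(\bar\cL_1\Psi\cdot\psi^v+\Psi\cdot\cG\psi^v+\beta^{-1}\sum_{i,j}(a_1)_{ij}\,\partial_{x_i}\Psi\cdot\partial_{x_j}\psi^v\Big).
\]
By Lemma~\ref{lemA2}, the first term is $-\beta G\cdot\psi^v+O(\eps\beta(1+|\zeta|))$. The three terms in the bracket are bounded by constant multiples of
\[
\omega(1+|\zeta|)+\tau/\beta,\qquad|\zeta|(\omega+\beta|\zeta|+\beta^{1/2}),\qquad1+|\zeta| .
\]
The claim follows, since $\beta^{1/2}|\zeta|\le1+\beta|\zeta|^2$.
\end{proof}

\subsection{Stability estimates}\label{sec-stab}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Assumption~\ref{A1} implies $f_0(x)\cdot x\le C\jb x^2-c\jb x^{n+2}$. The control and the noise coefficients are bounded. So, with constants depending on $p\ge1$,
\[
\bar\cL_1\jb x^p\le C\jb x^p-c\jb x^{n+p}+C\jb y^p,\qquad\cL_0\jb y^p\le-c\jb y^p+C\jb x^p .
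\]
For large $K_p$, the function $V_p=\jb x^p+K_p\eps\jb y^p$ therefore satisfies
\[
\cG V_p\le CV_p-c(\jb x^{n+p}+\jb y^p).
\]
This bounds $\bE\jb{x_s}^p$. Gronwall's inequality applied to $\jb y^p$ then bounds $\bE\jb{y_s}^p$, which proves the first estimate.

For $p=1$, It\^o's formula for $e^{-Cs}V_1$ gives $\int_0^T\omega\,ds\le C(V_1(z_0)+M^0_T)$, where $M^0$ is a martingale with $[M^0]_T\le C/\beta$. The third estimate follows.

Finally, $g\cdot\zeta\le-\lambda|\zeta|^2$, and $y_*$ has bounded first and second derivatives. Hence
\[
\cG|\zeta|^4\le\eps^{-1}\big(-4\lambda|\zeta|^4+C\beta^{-1}|\zeta|^2\big)+C\omega|\zeta|^3\le\eps^{-1}\big(-\lambda|\zeta|^4+C\beta^{-2}+C\eps^4\omega^4\big).
\]
Gronwall's inequality gives the second estimate.
\end{proof}

\subsection{The exponential estimate}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Let $\theta=\pm8/\eta$, $\mu=|\theta|\eps\beta$ and $r=\mu|\zeta|$. We shall use
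\begin{equation}\label{par}
|\theta|\ge1,\qquad\mu\le8\nu,\qquad\frac{\mu^2}{\eps\beta}\le64\nu,\qquad|\theta|\eps\tau\le8\sqrt\eps\,\tau\le C .
\end{equation}
With $\chi=\Psi\cdot\psi$ and a constant $K\ge1$, define
\[
\Lambda=\exp\big(K(\jb r-1)\big),\qquad H=\Lambda+\theta\eps\beta\chi .
\]
In this proof $C$ is independent of $K$, while $C_K$ may depend on it. We have $\Lambda\ge\jb r$ and $|\theta\eps\beta\chi|\le Cr$. For large $K$ it follows that
\begin{equation}\label{comp}
\tfrac12\Lambda\le H\le\tfrac32\Lambda .
\end{equation}
Indeed, $Cr\le\frac12$ for small $r$, and $\jb r-1\ge cr$ for all other $r$.

By \eqref{cor} with $v=\phi_0$, writing $R=R^{\phi_0}$,
\begin{equation}\label{three}
(\cG+\theta F)H=\cG\Lambda+\theta F(H-1)+\theta R .
\end{equation}
We bound the three terms using $\mathcal D=r^2/(\eps\jb r)$.

\emph{First term.} As a function of $\zeta$, $\Lambda$ has gradient $K\Lambda\mu^2\zeta/\jb r$ and Hessian bounded by $C_K\mu^2\Lambda$. Since $g\cdot\zeta\le-\lambda|\zeta|^2$, we obtain from \eqref{par}
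\[
\cG\Lambda\le\Lambda\Big(-K\lambda\mathcal D+C_K\frac{\mu^2}{\eps\beta}+C_K\mu\omega\Big)\le\Lambda\big(-K\lambda\mathcal D+C_K\nu\omega\big).
\]

\emph{Second term.} We have $\Lambda-1\le\Lambda\min(1,Kr^2)\le C\sqrt K\Lambda r/\jb r$, and $|\theta\eps\beta\chi|\le C\Lambda r/\jb r$. So $|H-1|\le C\sqrt K\Lambda r/\jb r$. The bound on $G$ gives $|\theta F|\le C\eps^{-1}(r+\mu\beta^{-1/2})$. Therefore
\[
|\theta F(H-1)|\le C\sqrt K\,\Lambda\Big(\mathcal D+\frac{\mu^2}{\eps\beta}\Big)\le C\sqrt K\,\Lambda(\mathcal D+\nu).
\]

\emph{Third term.} By the definition of $\cR$, \eqref{par} and $\Lambda\ge\jb r$,
\[
|\theta R|\le C\Big(\omega(\mu+r)+\frac{r^2}{|\theta|\eps}+|\theta|\eps\tau\Big)\le C\Lambda(\nu\omega+\mathcal D).
\]

Fix $K$ so large that \eqref{comp} holds and $K\lambda\ge C\sqrt K+C$. The terms containing $\mathcal D$ in \eqref{three} then have a nonpositive sum, and $(\cG+\theta F)H\le C_*\nu\omega H$ for a constant $C_*$. Consequently
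\[
\exp\Big(\theta A_t-C_*\nu\int_0^t\omega\,ds\Big)H(t,z_t)
\]
is a nonnegative local supermartingale, hence a supermartingale. We have $H\ge\frac12$, and $H(0,z_0)\le\frac32e^{K\mu|\zeta_0|}\le e^{C\nu}$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop2},
\[
\big(\bE e^{\theta A_t/2}\big)^2\le2H(0,z_0)\,\bE\,e^{C_*\nu\int_0^T\omega\,ds}\le e^{C(\nu+\nu^2/\beta)}\le e^{C\nu},
\]
because $\nu\le2\beta$. Adding the bounds for the two signs of $\theta$ completes the proof.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Now $\eta^2=\eps\beta\le1$. Put $\gamma=\eta^{8/5}$ and $\delta=\eta^{2/5}$, so that $\eps\beta+\eps\tau\le C\gamma$. Proposition~\ref{prop2} gives
\begin{equation}\label{Rint}
\beta\int_0^T\|\zeta_s\|_4^2\,ds\le C,\qquad\int_0^T\|\cR(z_s)\|_2\,ds\le C\gamma .
\end{equation}
The stochastic integrals below are true martingales, by Proposition~\ref{prop2} and \eqref{small}.

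\emph{Step 1: reduction to a martingale.}
It\^o's formula and \eqref{cor} give
\[
A_T=M+M'+\int_0^TR\,ds-\eps\beta\big(\chi(T,z_T)-\chi(0,z_0)\big),
\]
where
\[
M=\eta\int_0^T\alpha_2^T\nabla_y\chi\cdot dw^2,\qquad M'=\eps\beta^{1/2}\int_0^T\alpha_1^T\nabla_x\chi\cdot d\bar w^1 .
\]
The quadratic variation of $M$ satisfies $[M]\le C\eta^2$. Since $|\nabla_x\chi|\le C(1+\beta|\zeta|)$, \eqref{Rint} gives $\|M'\|_2\le C\eps\beta$. Thus $\|A_T-M\|_2\le C\gamma$.

By Proposition~\ref{prop3}, $\|e^{A_T}-1-A_T\|_2\le C\eta^2$. In particular $\bE e^{A_T}=1+O(\gamma)$. So the density $X=d\bP^*/d\bP^{\hat u^0}=e^{A_T}/\bE e^{A_T}$ satisfies $\|X-1-M\|_2\le C\gamma$. With $\mathsf v=\bE M^2$, we conclude that
\begin{equation}\label{var}
\RE_{\hat u^0}^2=\mathsf v+O(\eta\gamma),\qquad\E^*M=\bE[XM]=\mathsf v+O(\eta\gamma).
\end{equation}

\emph{Step 2: other slow controls.}
We use the Hammersley--Chapman--Robbins argument. Let $u$ be slow. We may assume that $\RE_u\le\RE_{\hat u^0}\le C\eta$. Under $\bP^u$, the process $w^2$ is a Wiener process, so $\E^uM=0$ and $\E^uM^2=\E^u[M]$. By \eqref{re}, both $\bP^u$ and $\bP^{\hat u^0}$ are within $C\eta$ of $\bP^*$ in total variation. Hence $\E^uM^2\le\mathsf v+C\eta^3$, and
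\[
\E^*M=\E^u\Big[\Big(\frac{d\bP^*}{d\bP^u}-1\Big)M\Big]\le\tfrac12\big(\RE_u^2+\mathsf v+C\eta^3\big).
\]
With \eqref{var}, this gives $\RE_u^2\ge\mathsf v-C\eta\gamma$.

Since $\eta\gamma\le\eta^2\delta$, both assertions follow once we show that $\mathsf v/\eta^2=\Sigma_\beta+O(\delta)$.

\emph{Step 3: averaging over the fast variable.}
By Lemma~\ref{lemA2}, $\Gamma$ is bounded and Lipschitz, and
\[
\mathsf v/\eta^2=\bE\int_0^T\psi\cdot\Gamma(z_s)\psi\,ds+O(\eps).
\]
Mollify $\Gamma$ at scale $\delta$. The result $\Gamma^\delta$ is within $C\delta$ of $\Gamma$, and its first and second derivatives are bounded by $C/\delta$. Let $\Psi'$ be its corrector from Lemma~\ref{lemA2}, used with $t_*=\infty$. By \eqref{psib},
\[
|\cG(\psi\otimes\psi)|\le C\big(|\cG\psi|+\beta^{-1}|\nabla\psi|^2\big)\le C\beta\omega .
\]
The product rule then gives
\[
\cG(\eps\,\psi\cdot\Psi'\psi)=-\psi\cdot(\Gamma^\delta-\wt{\Gamma^\delta})\psi+O\big(\delta^{-1}\eps(\beta\omega^2+\tau)\big).
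\]
Integrate along the process and take expectations. With $\mathsf k=\psi\cdot\wt\Gamma\psi$, we obtain
\begin{equation}\label{step3}
\mathsf v/\eta^2=\int_0^T\bE\,\mathsf k(s,x_s)\,ds+O(\delta+\gamma/\delta).
\end{equation}

\emph{Step 4: the law of the slow variable.}
Fix $s$. The function $\mathsf k(s,\cdot)$ is bounded, with Lipschitz constant $C\beta$. Its mollification $\mathsf k'$ at scale $\delta/\beta$ satisfies $|\mathsf k'-\mathsf k(s,\cdot)|\le C\delta$ and $|\nabla^j\mathsf k'|\le C\delta^{-3}\beta^j$ for $0\le j\le4$. So Proposition~\ref{prop1} and Lemma~\ref{lem-cor} apply to $v_s=\mathsf k'\phi_0(s,\cdot)$, with all bounds multiplied by $C\delta^{-3}$. By \eqref{doob}, \eqref{split} and \eqref{cor},
\[
(\cG+F)\big(v/\phi_0+\eps\beta\,\Psi\cdot\psi^v\big)=R^v+\eps\beta F\,\Psi\cdot\psi^v=O(\delta^{-3}\cR).
\]
Apply It\^o's formula on $[0,s]$ to $e^{A_t}(v/\phi_0+\eps\beta\Psi\cdot\psi^v)$. Using \eqref{small} and \eqref{Rint}, we find
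\[
\bE\big[e^{A_s}\mathsf k'(x_s)\big]=\frac{v(0,x_0)}{\phi_0(0,x_0)}+O(\delta^{-3}\gamma).
\]
By Girsanov's theorem, the quotient on the right equals $\E\,\mathsf k'(\hat x_s)$. By \eqref{small}, dropping $e^{A_s}$ on the left costs $O(\eta)$. As $\delta^{-3}\gamma=\delta$, we get $\bE\,\mathsf k(s,x_s)=\E\,\mathsf k(s,\hat x_s)+O(\delta)$ uniformly in $s$. Inserting this into \eqref{step3} finishes the proof.
\end{proof}

\section{Conclusions}

The loss caused by using the averaged control is governed by the single parameter $\eps\beta$. At fixed temperature, the relative error is $\sqrt{\eps\beta\Sigma_\beta}+o(\sqrt\eps)$. For the systems of Theorem~\ref{thm3}, it grows exponentially in $\eps\beta$ once this parameter is large, and no control of the slow variables avoids that growth.

Some limitations remain. When the slow noise depends on the fast variable, we use four derivatives of the data, and we have not determined whether two suffice. The fast dynamics is assumed to be contractive, which excludes metastability of the fast variable. The constants depend on the time horizon, and we do not claim that the exponent $1/5$ in the remainder of Theorem~\ref{thm2} is optimal.

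\appendix
\section{Properties of the fast subsystem}\label{app}

The first lemma extends the estimates of \cite[Appendix~B]{HSWZ} to higher derivatives, uniformly in $\beta\ge1$.

\begin{lemma}\label{lemA1}
The field $g(x,\cdot)$ has a unique zero $y_*(x)$, whose derivatives of orders $1,\dots,m$ are bounded. For all $t\ge0$,
\[
\E\big|Y_t^{x,y_*(x)}-y_*(x)\big|^2\le C/\beta .
\]
If $\partial^j$ is a partial derivative in $(x,y)$ of order $1\le j\le m$, then $\|\partial^jY_t^{x,y}\|_{L^{2m/j}}\le C$. If $\partial^j$ contains a $y$-derivative, this norm is at most $Ce^{-c_0t}$, for a constant $c_0>0$.
\end{lemma}

\begin{proof}
By Assumption~\ref{A2}, $-g(x,\cdot)$ is strongly monotone, and
\begin{equation}\label{inf}
\xi\cdot\nabla_yg\,\xi+m\|\nabla_y\alpha_2\,\xi\|^2\le-\lambda|\xi|^2 .
\end{equation}
The claims about $y_*$ follow from monotonicity and the implicit function theorem. The second moment bound follows from $\cL_0|\zeta|^2\le-2\lambda|\zeta|^2+C/\beta$.

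The process $J=\partial^jY$ solves
\[
dJ=(\nabla_yg\,J+R_j)\,dt+\beta^{-1/2}(\nabla_y\alpha_2\,J+R_j')\,dw^2 .
\]
Here $R_j,R'_j$ are sums of products, with bounded coefficients, of derivatives of $(x,Y)$ whose orders add up to $j$. Each derivative of $Y$ that occurs has order less than $j$. For $p=2m/j$ we have $p\ge2$ and $(p-1)/(2\beta)\le m-\frac12$. So It\^o's formula, \eqref{inf} and Young's inequality give
\[
\frac d{dt}\E|J|^p\le-c\,\E|J|^p+C\,\E\big(|R_j|+\|R_j'\|\big)^p .
\]
The uniform bound follows by induction on $j$ and H\"older's inequality. If $\partial^j$ contains a $y$-derivative, every nonzero product has a factor that is a $y$-derivative of $Y$. The same induction then gives exponential decay.
\end{proof}

In particular, \eqref{frozen} is an $L^2$ contraction in $y$ with bounded second moments. It therefore has a unique invariant law $\rho_x$. For Lipschitz $B$, the functions $P_tB(x,y_*(x))$ converge uniformly to $\wt B(x)$, and $\wt B$ is Lipschitz. If $B$ has bounded derivatives of orders $1,\dots,m$, then so do the functions $P_tB(x,y_*(x))$, uniformly in $t$.

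\begin{lemma}\label{lemA2}
Let the coefficients be mollified as in Section~\ref{sec5}. Let $B$ be smooth with bounded derivatives, those of orders one and two being bounded by $1$. For $t_*\in[\tau,\infty]$, put $G=B-P_{t_*}B(x,y_*(x))$, where $P_\infty B=\wt B$. Then $|G|\le C(|\zeta|+\beta^{-1/2})$, and the corrector
\[
\Psi(x,y)=\int_0^\tau\big(P_tB(x,y)-P_tB(x,y_*(x))\big)\,dt
\]
satisfies
\[
|\cL_0\Psi+G|\le C\eps(|\zeta|+\beta^{-1/2}),
\]
\[
|\Psi|\le C|\zeta|,\qquad|\nabla_y\Psi|\le C,\qquad|\nabla_x\Psi|\le C(1+|\zeta|),\qquad|\nabla_x^2\Psi|\le C\tau .
\]
The function $\Theta=\int_0^\infty\nabla_yP_tB\,dt$ is bounded and Lipschitz with constant $C$, and $|\Theta-\nabla_y\Psi|\le C\eps$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemA1} gives the bound on $G$. With $\nabla$ denoting the gradient in $(x,y)$, it also gives
\[
|\nabla P_tB|+|\nabla^2P_tB|\le C,\qquad|\nabla_yP_tB|+|\nabla\nabla_yP_tB|\le Ce^{-c_0t}.
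\]
Since $e^{-c_0\tau}=\eps$, these imply the claims about $\Psi$, $\nabla_y\Psi$, $\nabla_x^2\Psi$ and $\Theta$. The $x$-derivative of the integrand defining $\Psi$ is
\[
(\nabla_xP_tB)(x,y)-(\nabla_xP_tB)(x,y_*)-(\nabla_yP_tB)(x,y_*)\nabla y_* .
\]
It is at most $Ce^{-c_0t}(|\zeta|+1)$, which bounds $\nabla_x\Psi$.

Finally, $\cL_0\Psi=P_\tau B-B$ by the backward equation. By the Markov property,
\[
\cL_0\Psi+G=\E\big[P_\tau B(x,y)-P_\tau B\big(x,Y^{x,y_*(x)}_{t_*-\tau}\big)\big],
\]
where $Y_\infty$ has law $\rho_x$. The right side is at most $Ce^{-c_0\tau}(|\zeta|+\beta^{-1/2})$ in absolute value.
\end{proof}

\end{document}
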